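\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Notation}[Theorem]{Notation}

\def\phi{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\ab}{\mathrm{ab}}
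\newcommand{\calN}{\mathcal{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\normal}{\triangleleft}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{#1:} \emph{#2}\quad}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification of\\
fundamental epimorphisms of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haran's classification of fundamental
epimorphisms, including its relative form for semi-cartesian squares.
The proof needs neither duality theories nor compact fiber products.
\end{abstract}

\section*{Introduction}

An epimorphism of finite groups can be cut into \emph{indecomposable}
steps, those whose kernels are minimal normal subgroups, but usually in
many ways. Haran \cite{H1} found a canonical substitute, valid for all
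profinite groups, and used it in \cite{H2} to prove the uniqueness of the
smallest embedding cover by group theory. His building blocks are the
\emph{fundamental} epimorphisms. These are the $\tau\colon H\onto G$ for
which the normal subgroups $N\le\Ker\tau$ of $H$ with $H/N\onto G$
indecomposable have trivial intersection.

The main theorem of \cite{H1} classifies them. A fundamental epimorphism
is a fiber product of indecomposable ones. It is determined by a list of
cardinals, its \emph{multiplicities}, together with a subspace of
$H^2(G,A)$ for each finite simple $G$-module $A$, its \emph{supports}.
More generally, for fundamental $\tau,\tau'$ and any epimorphism $\pi$,
these invariants decide whether there is a commutative square
\[
\xymatrix{
H \ar@{.>>}[r]^{\theta} \ar@{>>}[d]_{\tau} & H' \ar@{>>}[d]^{\tau'}\\
G \ar@{>>}[r]^{\pi} & G'
}
\]
with $\theta(\Ker\tau)=\Ker\tau'$. These statements are
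\cite[Theorems 7.1, 7.4, 8.7 and Corollaries 8.6, 8.9, 8.10]{H1}. We prove
them in Corollary~\ref{structure} and Section~\ref{main}, with no
restriction on the groups or on the cardinals. The description of the
indecomposable quotients of a fiber product
(\cite[Theorems 6.6, 6.7]{H1}), which is the technical core of that paper,
is our Theorem~\ref{quotients}.

The proof in \cite{H1} sets up two dualities of categories, one of them
involving cohomology with profinite coefficients. It then determines all
normal subgroups of a fiber product that lie in its kernel, and assembles
the components of different types by a theory of compact fiber products.
Finally, it brings both $\tau$ and $\tau'$ to a normal form when $\pi=\id$,
and reduces the general case to this one.

We avoid these steps. To study a map from a product of minimal normal
subgroups onto a single one, we look at the images of the factors rather
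than at the kernel (Lemma~\ref{product}). Hence no description of normal
subgroups is needed. The same lemma gives one Chinese remainder theorem
for all types of factors together (Lemma~\ref{CRT}), so there are no
components to assemble. We then construct $\theta$ directly over $\pi$,
one coordinate at a time. Each coordinate has a finite target, so the
cohomology reduces to a single identity between factor sets
(Lemma~\ref{extend}). The source is never decomposed, and indeed $\tau$
need not be fundamental. Section~\ref{series}, which the classification
does not use, recovers the results of \cite{H1} on fundament series, again
without compact squares.

The invariants and the theorems are Haran's, and the tools have
precedents. For powers of one simple module, Lemmas~\ref{product}
and~\ref{CRT} correspond to \cite[Lemmas 4.9, 4.10]{H1}, and we use the same
induction. For finite products, the argument of Lemma~\ref{product} is
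standard; see Liu and Wood \cite[Section 7]{LW}. Lemma~\ref{extend} is a
form of the classical obstruction criterion for embedding problems
(cf.\ \cite{Ho}). For finite groups, extensions with semisimple kernel are
described by fiber products and classes in $H^2$ by Dietrich and Hulpke
\cite[Section 4]{DH}, for homogeneous modules, and by Sawin and Wood
\cite[Section 6]{SW}. None of these results is assumed below.

We use two textbook facts. First, an epimorphism of profinite groups has a
continuous set-theoretic section $s$ with $s(1)=1$
(\cite[Proposition 2.2.2]{RZ}); its \emph{factor set} is
$(x,y)\mapsto s(x)s(y)s(xy)^{-1}$. Second, the factor sets of a profinite
extension $\eta$ of $G$ by a finite $G$-module $A$ represent a single class
$[\eta]\in H^2(G,A)$, and every class arises in this way
(\cite[Section 6.8]{RZ}).

\bigskip

Our conventions are as follows. Groups are profinite, subgroups are
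closed, and homomorphisms, actions and cochains are continuous.
A \textbf{cover} of $G$ is an epimorphism onto $G$.

Let $\tau,\tau',\pi$ be epimorphisms as in the square above. A homomorphism
$\theta\colon H\to H'$ \textbf{lies over} $\pi$ if
$\tau'\circ\theta=\pi\circ\tau$. We call $\theta$, or the square,
\textbf{semi-cartesian} if in addition $\theta(\Ker\tau)=\Ker\tau'$. Such a
$\theta$ is surjective, since its image contains $\Ker\tau'$ and maps onto
$G'$. Over $\pi=\id_G$ we have $\theta^{-1}(\Ker\tau')=\Ker\tau$, so
semi-cartesian is then the same as surjective. If there is an epimorphism
over $\id_G$, then $\tau$ \textbf{dominates} $\tau'$. If there is an
isomorphism over $\id_G$, we write $\tau\cong_G\tau'$.

The \textbf{fiber product} of covers $(\eta_i\colon H_i\onto G)_{i\in I}$
is the projection
\[
\eta_I\colon\Big\{(g,(h_i))\in G\times\prod_{i\in I}H_i \;\Big|\;
\eta_i(h_i)=g\text{ for all }i\Big\}\onto G .
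\]
Its kernel is $\prod_i\Ker\eta_i$. The projection $\pr_i$ to $H_i$ is
surjective.

\section{Indecomposable epimorphisms}

\begin{Definition}
For $K\normal H$ let $\calN(K)$ be the set of all $N\normal H$, $N\le K$,
such that $K/N$ is a minimal normal subgroup of $H/N$. Let $M(K)$ be their
intersection (an empty intersection of subgroups of $K$ is $K$). A cover
$H\onto G$ with kernel $K$ is \textbf{indecomposable} if $K$ is a minimal
normal subgroup of $H$, and \textbf{fundamental} if $M(K)=1$.

A finite group $C\ne1$ on which $H$ acts by automorphisms is
\textbf{$H$-simple} if its only $H$-invariant normal subgroups are $1$
and~$C$.
\end{Definition}

\begin{Remark}\label{basic}
Let $N\in\calN(K)$.

(a) Some open normal subgroup of $H/N$ does not contain $K/N$, and hence
meets it trivially. So $K/N$ is finite, and it is $H$-simple under
conjugation. If it is abelian, it is a simple $H/K$-module.

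(b) Let $L\normal H$ with $L\le K$ and $L\not\le N$. Then $LN=K$. Thus
$L/(L\cap N)\cong K/N$ equivariantly, whence $L\cap N\in\calN(L)$.
\end{Remark}

\begin{Lemma}\label{product}
Let $C$ and $C_i$, for $i\in I$, be $H$-simple, and let
$\psi\colon\prod_{i\in I}C_i\onto C$ be an $H$-equivariant epimorphism.
Then there are a finite nonempty $J\subseteq I$ and equivariant
isomorphisms $\psi_j\colon C_j\to C$, for $j\in J$, such that
\[
\psi\big((x_i)_{i\in I}\big)=\prod_{j\in J}\psi_j(x_j).
\]
If $C$ is non-abelian, then $|J|=1$.
\end{Lemma}

\begin{proof}
Put $\psi_i=\psi|_{C_i}$. Being open, $\Ker\psi$ contains
$\prod_{i\notin J}C_i$ for some finite $J$, and this gives the formula.
Discard from $J$ the indices with $\psi_j$ trivial; as $C\ne1$, some remain.
The kernel and the image of $\psi_j$ are $H$-invariant normal subgroups of
$C_j$ and of $C$, so the remaining $\psi_j$ are isomorphisms. Distinct
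factors commute, so if two of them map onto $C$, then $C$ is abelian.
\end{proof}

Given $\pi\colon G\onto G'$ and $\zeta\colon E\onto G'$, let
$\Inf_\pi\zeta$ be the projection of
$G\times_{G'}E=\{(g,x)\mid\pi(g)=\zeta(x)\}$ onto $G$.

\begin{Lemma}\label{pullback}
Let $\zeta$ be indecomposable, with kernel $C$.
\begin{itemize}
\item[(a)] $\Inf_\pi\zeta$ is indecomposable.
\item[(b)] Let $\tau\colon H\onto G$ have kernel $K$, and let $N\normal H$,
$N\le K$. Then $(H/N\onto G)\cong_G\Inf_\pi\zeta$ if and only if
$N=K\cap\Ker\eps$ for some semi-cartesian $\eps\colon H\onto E$ over $\pi$.
\item[(c)] If $C$ is non-abelian, then $\pi$ and the isomorphism class of
$\Inf_\pi\zeta$ determine the isomorphism class of $\zeta$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The kernel is $1\times C$, and $G\times_{G'}E$ acts on it through its
projection onto $E$.

(b) The homomorphisms $H\to G\times_{G'}E$ over $\id_G$ are the pairs
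$(\tau,\eps)$ with $\eps$ over $\pi$. Such a pair has kernel
$K\cap\Ker\eps$, and it is surjective exactly when $\eps(K)=C$.

(c) By minimality, $C$ has trivial center. The preimage of $\Ker\pi$ under
$\Inf_\pi\zeta$ is $\Ker\pi\times C$, so the centralizer of
$\Ker\Inf_\pi\zeta=1\times C$ in this preimage is $\Ker\pi\times1$. Dividing
$G\times_{G'}E$ by this centralizer, and $G$ by $\Ker\pi$, gives
back~$\zeta$.
\end{proof}

\begin{Notation}
Let $\Lambda_\na(G)$ be the set of isomorphism classes of indecomposable
covers of $G$ with non-abelian kernel. Let $\Lambda_\ab(G)$ consist of one
finite simple $G$-module from each isomorphism class. For
$A\in\Lambda_\ab(G)$ the ring $F_A=\End_G(A)$ is a finite division ring,
hence a field, and $H^2(G,A)$ is a vector space over it.

Let $\pi\colon G\onto G'$. By Lemma~\ref{pullback}, $\Inf_\pi$ maps
$\Lambda_\na(G')$ injectively into $\Lambda_\na(G)$. Letting $G$ act through
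$\pi$, we regard $\Lambda_\ab(G')$ as a subset of $\Lambda_\ab(G)$. This
does not change $F_A$, and the inflation
$\Inf_\pi\colon H^2(G',A)\to H^2(G,A)$ is $F_A$-linear.
\end{Notation}

\section{Multiplicities and supports}

In this section and the next, $\tau\colon H\onto G$ is a cover with kernel
$K$.

\begin{Construction}
For $A\in\Lambda_\ab(G)$ let $V_A$ be the $F_A$-space of $H$-equivariant
homomorphisms $K\to A$, where $H$ acts on $K$ by conjugation and on $A$
through $\tau$. Choose a section $s$ of $\tau$ with $s(1)=1$, and let
$c\colon G\times G\to K$ be its factor set. Applying $\phi\in V_A$ to the
identity
\[
c(x,y)\,c(xy,z)=s(x)c(y,z)s(x)^{-1}\,c(x,yz)
\]
shows that $\phi\circ c$ is a cocycle. We obtain a linear map
\[
S_A\colon V_A\to H^2(G,A),\qquad \phi\mapsto[\phi\circ c].
\]
Up to sign, this is the usual transgression.
\end{Construction}

\begin{Lemma}\label{extend}
Let $\pi\colon G\onto G'$, let $\zeta\colon E\onto G'$ be an extension of
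$G'$ by $A\in\Lambda_\ab(G')$, and let $\phi\in V_A$. Then $\phi$ extends to
a homomorphism $H\to E$ over $\pi$ if and only if
$S_A(\phi)=\Inf_\pi[\zeta]$.
\end{Lemma}

\begin{proof}
Let $t$ be a section of $\zeta$ with $t(1)=1$ and factor set $e$. The map
$(k,x)\mapsto k\,s(x)$ is a homeomorphism $K\times G\to H$. A homomorphism
over $\pi$ that extends $\phi$ must have the form
\[
\eps\big(k\,s(x)\big)=\big(\phi(k)+b(x)\big)\,t(\pi x)
\]
with a continuous $b\colon G\to A$. For any $b$, this formula gives, with
$h=k\,s(x)$ and $h'=k's(y)$,
\begin{align*}
\eps(hh')&=\big(\phi(k)+x\phi(k')+\phi(c(x,y))+b(xy)\big)\,t(\pi(xy)),\\
\eps(h)\eps(h')&=
\big(\phi(k)+b(x)+x\phi(k')+xb(y)+e(\pi x,\pi y)\big)\,t(\pi(xy)).
\end{align*}
So $\eps$ is a homomorphism if and only if
\[
\phi(c(x,y))-e(\pi x,\pi y)=xb(y)-b(xy)+b(x)\qquad\text{for all }x,y\in G.
\]
In that case $x=y=1$ gives $b(1)=0$, so $\eps$ does extend $\phi$. The last
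equation has a solution $b$ exactly when $S_A(\phi)=\Inf_\pi[\zeta]$.
\end{proof}

The case $\pi=\id_G$ shows that $S_A$ does not depend on $s$. Hence the
following data depend only on the isomorphism class of $\tau$.

\begin{Definition}
For $\zeta\in\Lambda_\na(G)$ let $\calC_\zeta(\tau)$ be the set of
$N\in\calN(K)$ such that $H/N\onto G$ is in the class $\zeta$. The
\textbf{multiplicities} and the \textbf{supports} of $\tau$ are
\[
\mult_\zeta(\tau)=|\calC_\zeta(\tau)|,\quad
\mult_A(\tau)=\dim_{F_A}\Ker S_A,\quad
\supp_A(\tau)=\Img S_A ,
\]
for $\zeta\in\Lambda_\na(G)$ and $A\in\Lambda_\ab(G)$.
\end{Definition}

These agree with the invariants of \cite[Definition 8.3]{H1}. There one
first divides $H$ by $\bigcap_{\phi\in V_A}\Ker\phi$, which changes neither
$V_A$ nor the cocycles $\phi\circ c$.

\section{Fiber products of indecomposable epimorphisms}

\begin{Definition}
A \textbf{coordinate} of $\tau$ is either a quotient map $K\onto K/N$, with
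$N\in\calN(K)$ and $K/N$ non-abelian, or a nonzero element of some $V_A$.
A family of coordinates is \textbf{independent} if its members of the first
kind are distinct and, for each $A$, its members in $V_A$ are linearly
independent. It is a \textbf{basis} of $\tau$ if, moreover, it contains
all coordinates of the first kind and a basis of every $V_A$.
\end{Definition}

Every cover has a basis, because vector spaces do. A coordinate is an
equivariant epimorphism onto an $H$-simple group. By
Remark~\ref{basic}(a), the kernels of the coordinates are precisely the
members of $\calN(K)$.

\begin{Lemma}\label{CRT}
If $(\phi_i\colon K\onto C_i)_{i\in I}$ is independent, then the map
$(\phi_i)_{i\in I}\colon K\to\prod_{i\in I}C_i$ is surjective. If the
family is a basis, the kernel of this map is $M(K)$.
\end{Lemma}

\begin{proof}
The image is closed, so we may assume that $I=\{1,\dots,n\}$. By induction,
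$\phi=(\phi_1,\dots,\phi_{n-1})$ is surjective. If
$\phi_n(\Ker\phi)\neq1$, then $\phi_n(\Ker\phi)=C_n$, and so
$(\phi,\phi_n)$ is surjective.

Otherwise $\phi_n=\psi\circ\phi$ for an equivariant epimorphism
$\psi\colon\prod_{i<n}C_i\onto C_n$, and we apply Lemma~\ref{product}. If
$C_n$ is non-abelian, it gives $\Ker\phi_n=\Ker\phi_j$ for some $j<n$, that
is, $\phi_n=\phi_j$. If $C_n=A\in\Lambda_\ab(G)$, it gives
$\phi_n=\sum_{j\in J}\psi_j\circ\phi_j$, where $j<n$, $C_j=A$ and
$\psi_j\in F_A$ for all $j\in J$. Both contradict independence.

If the family is a basis, every coordinate is one of the $\phi_i$ or a
linear combination of some of them. Hence every member of $\calN(K)$
contains $\bigcap_i\Ker\phi_i$, which is therefore $M(K)$.
\end{proof}

\begin{Example}\label{fiber}
Let $\tau=\eta_I$ be the fiber product of indecomposable covers
$\eta_i\colon H_i\onto G$ with kernels $C_i$. Identify each abelian $C_i$
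with a member of $\Lambda_\ab(G)$. Put $I_A=\{i\mid C_i=A\}$, and let
$I_\zeta$ be the set of $i$ with $\eta_i$ in the class $\zeta$.

Here $K=\prod_iC_i$, and each $C_i$ is $H$-simple. Let
$p_i=\pr_i|_K\colon K\onto C_i$. The groups $\Ker p_i=\Ker\pr_i$ are
distinct members of $\calN(K)$ with trivial intersection, so $\tau$ is
fundamental. By Lemma~\ref{product},
\[
\calC_\zeta(\tau)=\{\Ker\pr_i\mid i\in I_\zeta\}
\qquad\text{and}\qquad
V_A=\bigoplus_{i\in I_A}F_A\,p_i ;
\]
the sum is direct, as one sees by restricting to the factors. Since $\pr_i$
extends $p_i$, Lemma~\ref{extend} gives $S_A(p_i)=[\eta_i]$ for $i\in I_A$.
Thus $\mult_\zeta(\tau)=|I_\zeta|$, the space $\supp_A(\tau)$ is spanned by
the family $([\eta_i])_{i\in I_A}$, and $\mult_A(\tau)$ is the dimension of
the space of linear relations of this family.
\end{Example}

\begin{Corollary}\label{structure}
A cover is fundamental if and only if it is isomorphic to a fiber product
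of indecomposable covers. More precisely, if $\tau$ is fundamental, with
basis $(\phi_i)_{i\in I}$, then the quotient maps identify $\tau$ with the
fiber product of the covers $H/\Ker\phi_i\onto G$.
\end{Corollary}

\begin{proof}
The map from $H$ to this fiber product lies over $\id_G$. By
Lemma~\ref{CRT} it is semi-cartesian, with kernel $M(K)=1$. The converse is
in Example~\ref{fiber}.
\end{proof}

\begin{Theorem}\label{quotients}
In the setting of Example~\ref{fiber}, let $\pi\colon G\onto G'$, and let
$\zeta\colon E\onto G'$ be indecomposable, with kernel $C$.
\begin{itemize}
\item[(a)] Let $C$ be non-abelian. A semi-cartesian $\eps\colon H\onto E$
over $\pi$ exists if and only if $\eta_j\cong_G\Inf_\pi\zeta$ for some $j$.
For each such $\eps$ there is a unique $j\in I$ with
$K\cap\Ker\eps=\Ker\pr_j$, and $(\tau,\eps)$ induces an isomorphism
$H_j\to G\times_{G'}E$.
\item[(b)] Let $C$ be abelian. A semi-cartesian $\eps\colon H\onto E$ over
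$\pi$ exists if and only if
$\Inf_\pi[\zeta]=\sum_{i\in I_C}\alpha_i[\eta_i]$ with $\alpha_i\in F_C$,
almost all zero but not all zero. Each such $\eps$ factors through the
fiber product of $(\eta_i)_{i\in I_C}$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) By Lemma~\ref{pullback}(b), the possible groups $K\cap\Ker\eps$ are the
members of $\calC_{\Inf_\pi\zeta}(\tau)$, and Example~\ref{fiber} lists
them. The map $(\tau,\eps)$ is surjective, with kernel $K\cap\Ker\eps$.

(b) By Lemma~\ref{extend}, the possible restrictions $\eps|_K$ are the
nonzero $\phi=\sum_{i\in I_C}\alpha_ip_i$ with $S_C(\phi)=\Inf_\pi[\zeta]$.
We have $S_C(\phi)=\sum_i\alpha_i[\eta_i]$. Moreover, $\phi$ vanishes on
$\prod_{i\notin I_C}C_i$, the kernel of the projection onto the smaller
fiber product.
\end{proof}

\section{Epimorphisms onto fundamental covers}\label{main}

\begin{Theorem}\label{relative}
Let $\tau\colon H\onto G$ and $\pi\colon G\onto G'$ be epimorphisms, and let
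$\tau'\colon H'\onto G'$ be fundamental. There is a semi-cartesian
$\theta\colon H\onto H'$ over $\pi$ if and only if, for all
$\zeta\in\Lambda_\na(G')$ and $A\in\Lambda_\ab(G')$,
\begin{itemize}
\item[(a)] $\mult_\zeta(\tau')\le\mult_{\Inf_\pi\zeta}(\tau)$;
\item[(b)] $\Inf_\pi(\supp_A(\tau'))\subseteq\supp_A(\tau)$; and
\item[(c)] $\nu_A+\mult_A(\tau')\le\mult_A(\tau)$, where
$\nu_A=\dim_{F_A}(\supp_A(\tau')\cap\Ker\Inf_\pi)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $K,V_A,S_A$ belong to $\tau$, and $K',V'_A,S'_A$ to $\tau'$. Put
$R_A=\Inf_\pi\circ S'_A$.

\step{Part A}{Reformulation.}
We claim that the conditions hold if and only if there are injections
\begin{equation}\label{T}
T_\zeta\colon\calC_\zeta(\tau')\to\calC_{\Inf_\pi\zeta}(\tau)
\qquad\text{and}\qquad
T_A\colon V'_A\to V_A ,
\end{equation}
with $T_A$ linear and $S_A\circ T_A=R_A$. For (a) this is the definition.
Conditions (b) and (c) say that $\Img R_A\subseteq\Img S_A$ and
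$\dim\Ker R_A\le\dim\Ker S_A$, and these clearly hold if $T_A$ exists.
Conversely, write $V'_A\cong\Ker R_A\oplus\Img R_A$ and
$V_A\cong\Ker S_A\oplus\Img S_A$ so that $R_A$ and $S_A$ are the second
projections. Take for $T_A$ the direct sum of a linear injection between
the kernels and the inclusion between the images.

\step{Part B}{From $\theta$ to the injections.}
For $N'\in\calC_\zeta(\tau')$ put $T_\zeta(N')=K\cap\theta^{-1}(N')$. This
group is in $\calC_{\Inf_\pi\zeta}(\tau)$, by Lemma~\ref{pullback}(b)
applied to $H\onto H'/N'$. For $\phi'\in V'_A$ put
$T_A(\phi')=\phi'\circ\theta|_K$. Both maps are injective, because
$\theta(K)=K'$. By Lemma~\ref{extend}, $\phi'$ extends to a homomorphism
$\eps$ over $\id_{G'}$ into an extension with class $S'_A(\phi')$. Then
$\eps\circ\theta$ extends $T_A(\phi')$ and lies over $\pi$. So
$S_A(T_A(\phi'))=R_A(\phi')$, by the same lemma.

\step{Part C}{From the injections to $\theta$.}
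Choose a basis $(\phi'_i)_{i\in I}$ of $\tau'$. By
Corollary~\ref{structure}, $\tau'$ is the fiber product of the covers
$\eta'_i\colon H'_i=H'/\Ker\phi'_i\onto G'$. Let $\phi_i$ be the coordinate
of $\tau$ to which \eqref{T} sends $\phi'_i$; here a coordinate of the first
kind is identified with its kernel. The family $(\phi_i)_{i\in I}$ is
independent, because the maps \eqref{T} are injective and distinct $\zeta$
have distinct $\Inf_\pi\zeta$.

For every $i$ there is a semi-cartesian $\theta_i\colon H\onto H'_i$ over
$\pi$ with
\[
K\cap\Ker\theta_i=\Ker\phi_i .
\]
For a coordinate of the first kind this is Lemma~\ref{pullback}(b). If
$\phi'_i\in V'_A$, identify $\Ker\eta'_i$ with $A$ by $\phi'_i$. The quotient
map $H'\onto H'_i$ then extends $\phi'_i$, so $[\eta'_i]=S'_A(\phi'_i)$ by
Lemma~\ref{extend}. Hence $\Inf_\pi[\eta'_i]=S_A(\phi_i)$, and by that lemma
$\phi_i\colon K\onto A$ extends to the required $\theta_i$.

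Together the $\theta_i$ define a homomorphism $\theta\colon H\to H'$ over
$\pi$. Its restriction to $K$ is
\[
K\longrightarrow\prod_{i\in I}K/\Ker\phi_i
\;\cong\;\prod_{i\in I}\Ker\eta'_i=K',
\]
which is surjective by Lemma~\ref{CRT}.
\end{proof}

\begin{Theorem}\label{classification}
Let $\tau,\tau'$ be fundamental covers of $G$. Let $\lambda$ range over
$\Lambda_\na(G)\cup\Lambda_\ab(G)$, and $A$ over $\Lambda_\ab(G)$.
\begin{itemize}
\item[(a)] $\tau$ dominates $\tau'$ if and only if
$\mult_\lambda(\tau')\le\mult_\lambda(\tau)$ and
$\supp_A(\tau')\subseteq\supp_A(\tau)$ for all $\lambda$ and $A$.
\item[(b)] $\tau\cong_G\tau'$ if and only if
$\mult_\lambda(\tau')=\mult_\lambda(\tau)$ and
$\supp_A(\tau')=\supp_A(\tau)$ for all $\lambda$ and $A$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) This is Theorem~\ref{relative} with $\pi=\id_G$.

(b) Isomorphic covers have the same invariants. If the invariants agree,
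the maps \eqref{T} in Part A can be chosen bijective. Then the family
$(\phi_i)_{i\in I}$ in Part C is a basis of $\tau$. By Lemma~\ref{CRT}, the
epimorphism $\theta$ constructed there has kernel
$\bigcap_i\Ker\phi_i=M(K)=1$.
\end{proof}

\begin{Remark}
Substituting the invariants of Example~\ref{fiber} in these two theorems
gives their versions for fiber products,
\cite[Theorems 7.1, 7.4, 8.7]{H1}. For instance, a fundamental $\tau$ is
isomorphic to $\eta_I$ exactly when $|I_\zeta|=\mult_\zeta(\tau)$ for every
$\zeta$ and, for every $A$, the family $([\eta_i])_{i\in I_A}$ spans
$\supp_A(\tau)$ and has a space of relations of dimension $\mult_A(\tau)$.
\end{Remark}

\section{Fundament series}\label{series}

It remains to relate fundamental covers to arbitrary ones.

\begin{Definition}
For $\tau\colon H\onto G$ put $M_0=\Ker\tau$ and $M_k=M(M_{k-1})$ for
$k\ge1$. Let $G_k=H/M_k$. The sequence of fundamental covers
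$\cdots\onto G_2\onto G_1\onto G_0=G$ is the \textbf{fundament series}
of~$\tau$.
\end{Definition}

\begin{Lemma}\label{radical}
Let $L\le K$ be normal subgroups of $H$, and let $\theta\colon H\onto H'$.
Then $M(L)\le M(K)$ and $\theta(M(K))=M(\theta(K))$.
\end{Lemma}

\begin{proof}
By Remark~\ref{basic}(b), each $N\in\calN(K)$ contains $L$ or a member of
$\calN(L)$. This gives the first assertion. If $N'\in\calN(\theta(K))$, then
$K\cap\theta^{-1}(N')\in\calN(K)$. Hence $\theta(M(K))\le M(\theta(K))$.

Conversely, let $U\normal H'$ be open and contain $\theta(M(K))$. By
Lemma~\ref{CRT}, $K/M(K)$ is a product of $H$-simple groups. So the image
$\bar K$ of $K$ in the finite group $H'/U$ is generated by minimal normal
subgroups of $H'/U$. An irredundant set of them exhibits $\bar K$ as their
direct product, whence $M(\bar K)=1$. The inclusion just proved, applied to
$H'\onto H'/U$, gives $M(\theta(K))\le U$. Finally, the groups $U$ intersect
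in $\theta(M(K))$.
\end{proof}

The next theorem covers
\cite[Proposition 9.2, Lemma 9.3, Theorem 9.4]{H1}. The argument for (a) is
the one given there.

\begin{Theorem}
Let $M_k,G_k$ belong to $\tau\colon H\onto G$, and $M'_k,G'_k$ to
$\tau'\colon H'\onto G'$.
\begin{itemize}
\item[(a)] $\bigcap_kM_k=1$, so that $H=\varprojlim_kG_k$.
\item[(b)] The epimorphisms $\theta\colon H\onto H'$ over a given
$\theta_0\colon G\onto G'$ are the limits of the sequences
$(\theta_k\colon G_k\onto G'_k)_{k\ge1}$ with $\theta_k$ over
$\theta_{k-1}$.
\item[(c)] If $\theta$ is semi-cartesian, then $\theta(M_k)=M'_k$ for all
$k$, so each $\theta_k$ is semi-cartesian over $\theta_{k-1}$. If $\theta$
and $\theta_0$ are isomorphisms, then so are all $\theta_k$.
\end{itemize}
In particular, $\tau\cong_G\tau'$ if and only if their fundament series
are isomorphic over~$\id_G$.
\end{Theorem}

\begin{proof}
(a) Let $U\normal H$ be open. If $M_k\not\le U$, then the proper open
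subgroup $M_k\cap U$ of $M_k$ lies in some $N\in\calN(M_k)$, and so does
$M_{k+1}$. Thus $M_{k+1}$ has a smaller image in $H/U$ than $M_k$. As $H/U$
is finite, some $M_k$ lies in $U$.

(b), (c) By Lemma~\ref{radical} and induction, $\theta(M_k)\le M'_k$ for all
$k$, with equality throughout if it holds for $k=0$. So $\theta$ induces
maps $\theta_k$ with the stated properties. By (a), $\theta$ is their limit,
and every sequence as in (b) has a limit $H\onto H'$.
\end{proof}

Finally, we recognize fundament series among all sequences of fundamental
covers, as in \cite[Proposition 9.5]{H1}.

\begin{Proposition}
Let $(\pi_k\colon G_k\onto G_{k-1})_{k\ge1}$ be fundamental covers. Let
$H=\varprojlim_kG_k$, with projections $\rho_k\colon H\onto G_k$. The
following are equivalent, where $k$ ranges over the positive integers and
$\eta$ over the indecomposable covers $E\onto G_{k-1}$.
\begin{itemize}
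\item[(a)] The sequence is the fundament series of $\rho_0$.
\item[(b)] There is no semi-cartesian map from $\rho_k$ to $\eta$ over
$\pi_k$.
\item[(c)] There is no semi-cartesian map from $\rho_\ell$ to $\eta$ over
$\pi_k\circ\dots\circ\pi_\ell$, for any $\ell\ge k$.
\item[(d)] There is no semi-cartesian map from $\pi_{k+1}$ to $\eta$ over
$\pi_k$.
\end{itemize}
\end{Proposition}

\begin{proof}
Put $L_k=\Ker\rho_k$. Each of the maps in question gives an epimorphism
$H\onto E$. In terms of its kernel, the failure of (b), (c), (d) means that
there are $k\ge1$ and $N\in\calN(L_{k-1})$ such that, respectively,
\[
L_k\not\le N;\qquad
L_\ell\not\le N\text{ for some }\ell\ge k;\qquad
L_k\not\le N\text{ and }L_{k+1}\le N.
\]
Hence (c) $\Leftrightarrow$ (b) $\Rightarrow$ (d).

Suppose that (b) fails for $k$ and $N$. As $N$ is open in $L_{k-1}$ and
$\bigcap_iL_i=1$, there is a largest $i\ge k$ with $L_i\not\le N$. By
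Remark~\ref{basic}(b), $N\cap L_{i-1}\in\calN(L_{i-1})$. This group contains
$L_{i+1}$ but not $L_i$, so (d) fails.

Since $\pi_k$ is fundamental, $M(L_{k-1})\le L_k$ for every $k$. Condition
(b) asserts the reverse inclusions, and so it is equivalent to (a).
\end{proof}

\end{document}
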